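# Duality for Lie-Rinehart algebras through integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Huebschmann's duality theorem for Lie-Rinehart algebras that are finitely generated and projective of constant rank. A form is multiplied by the identity map of the Rinehart complex, viewed as a form, and the product is integrated in a purely algebraic sense. One integration by parts shows that this operation is an isomorphism of complexes. It yields the dualizing module, duality, inverse duality, and the description by cap products.

## Introduction

On a closed oriented $n$-manifold, a $p$-form $\omega$ determines the current $\eta\mapsto\int\omega\wedge\eta$. Up to sign, this assignment carries the exterior derivative to the boundary operator, because

$$\int d(\omega\wedge\eta)=0. \tag{0.1}$$

This is the starting point of de Rham's treatment of duality [2]. We shall see that, for Lie-Rinehart algebras, a single instance of (0.1) proves the duality theorem.

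Let $R$ be a commutative ring, $A$ a commutative $R$-algebra, and $L$ an $(R,A)$-Lie algebra that is finitely generated and projective of constant rank $n$ over $A$. Let $U$ be its universal algebra. Let $C=\operatorname{Hom}_A(\Lambda^n_AL,A)$, made into a right $U$-module by minus the Lie derivative. Huebschmann [8, Theorem 2.10, Corollary 2.11, Theorem 3.7] proved the following for every left $U$-module $M$, every right $U$-module $N$, and every $k$.

(i) $\mathrm H^k(L,U)=0$ for $k\ne n$, and the canonical map $A\to U$ induces an isomorphism $C\cong \mathrm H^n(L,U)$ of right $U$-modules.

(ii) There are natural isomorphisms

$$\operatorname{Ext}^k_U(A,M)\cong\operatorname{Tor}^U_{n-k}(C,M),\qquad \operatorname{Tor}^U_k(N,A)\cong\operatorname{Ext}_U^{n-k}(C,N). \tag{0.2}$$

(iii) The cap product with the fundamental class in $\mathrm H_n(L,C)$ gives natural isomorphisms

$$\mathrm H^k(L,M)\cong \mathrm H_{n-k}(L,C\otimes_AM),\qquad \mathrm H^{n-k}(L,\operatorname{Hom}_A(C,N))\cong \mathrm H_k(L,N). \tag{0.3}$$

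A version of the first isomorphism in (0.3) is due to Chemla [1]. In [8], statement (i) comes from the spectral sequence of the Poincaré-Birkhoff-Witt filtration, a Koszul computation, and a separate identification of the right action. Statement (iii) requires a further argument in five steps. Kowalzig and Krähmer [10] deduce the cap product description from the Hopf algebroid structure of $U$, taking (i) as input. Positselski [12] places the passage between left and right modules within relative Koszul duality.

The shortest known route is to write down an isomorphism between the standard complexes by means of the top exterior power. For Lie algebras, duality of this kind goes back to Koszul [9] and Hazewinkel [5]. It is standard for $D$-modules [7], and it appears for Poisson structures and Lie algebroids in [3], [11], [14]. The work then lies in comparing the two differentials. In the recent treatment by Görlach and Sevenheck [4, Proposition 2.14], for Lie algebroids on smooth complex varieties, this comparison is left as an exercise and described as tedious.

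We arrive at the same isomorphism without carrying out that comparison. Let $(K,\partial)$ be the Rinehart complex. The identity map of $K_q$ is a $q$-form $\tau_q$ with values in $K_q$, and $d\tau_{q-1}=\partial\tau_q$ holds by definition. We send a $p$-form $\omega$ to

$$\Theta(\omega)=\int\omega\cup\tau_{n-p}, \tag{0.4}$$

where $\int$ is the projection from $C\otimes_A(\cdot)$ to $C\otimes_U(\cdot)$. Then (0.1), with $\eta=\tau_{n-p-1}$, says precisely that $\Theta$ respects the differentials. Moreover, $\Theta$ is visibly the cap product with the fundamental cycle, so (iii) needs no separate argument.

The ingredients are classical. A Stokes formula for Lie algebroids is used in [3], and the compatibility of shuffles with differentials underlies the products in [8]. What we have not found in the literature is their combination with the forms $\tau_q$ into a proof of (i)–(iii). Besides the elementary calculus of forms, we quote only Rinehart's theorem that $K$ is a resolution, which [8] uses as well.

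Section 1 recalls the standard notions. Section 2 contains the argument just outlined. Statements (i) and (ii) are read off in Section 3, and (iii) in Section 4.

## 1. Lie-Rinehart algebras

An $(R,A)$-*Lie algebra* is an $R$-Lie algebra and $A$-module $L$ acting on $A$ by derivations, with

$$(a\alpha)(b)=a\,\alpha(b),\qquad [\alpha,a\beta]=a[\alpha,\beta]+\alpha(a)\beta\qquad(a,b\in A,\ \alpha,\beta\in L).$$

Its universal algebra $U$ is generated by the algebra $A$ and the Lie algebra $L$, subject to $a\cdot\alpha=a\alpha$ and $\alpha\cdot a-a\cdot\alpha=\alpha(a)$. From now on $L$ is finitely generated and projective of constant rank $n$. We write $\otimes=\otimes_A$ and $\Lambda^q=\Lambda^q_AL$.

The letters $M,M'$ denote left $U$-modules, and $N,N'$ denote right ones. They are $A$-modules by restriction. A right $U$-module amounts to an $A$-module with a right action of the Lie algebra $L$ such that

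$$x(a\alpha)=(ax)\alpha=a(x\alpha)-\alpha(a)x. \tag{1.1}$$

As usual, $M\otimes M'$ and $\operatorname{Hom}_A(N,N')$ are left modules and $N\otimes M$ is a right module, through

$$\begin{aligned}\alpha(m\otimes m')&=\alpha m\otimes m'+m\otimes\alpha m',\\ (\alpha\phi)(x)&=\phi(x\alpha)-\phi(x)\alpha,\\ (x\otimes m)\alpha&=x\alpha\otimes m-x\otimes\alpha m.\end{aligned} \tag{1.2}$$

Since $A$ and $L$ generate $U$,

$$N\otimes_UM=(N\otimes M)\big/\langle x\alpha\otimes m-x\otimes\alpha m\rangle, \tag{1.3}$$

where the brackets denote the additive span. Consequently (cf. [7, Lemma 1.2.11])

$$N\otimes_U(M\otimes M')=(N\otimes M)\otimes_UM'=(N\otimes M')\otimes_UM. \tag{1.4}$$

Indeed, each of the three is the quotient of $N\otimes M\otimes M'$ by the elements $x\alpha\otimes m\otimes m'-x\otimes\alpha m\otimes m'-x\otimes m\otimes\alpha m'$.

Let $K_q=U\otimes\Lambda^q$, where $A$ acts on $U$ from the right. This is a finitely generated projective left $U$-module. Put

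$$\begin{aligned}\partial(u\otimes\alpha_1\wedge\dots\wedge\alpha_q)={}&\sum_i(-1)^{i-1}u\alpha_i\otimes\alpha_1\wedge\dots\widehat{\alpha_i}\dots\wedge\alpha_q\\&+\sum_{i<j}(-1)^{i+j}u\otimes[\alpha_i,\alpha_j]\wedge\alpha_1\wedge\dots\widehat{\alpha_i}\dots\widehat{\alpha_j}\dots\wedge\alpha_q.\end{aligned}$$

**Theorem 1.5** (Rinehart [13, Section 4]). *The operator $\partial$ is a well-defined $U$-linear differential. With the augmentation $u\mapsto u(1)$, the complex $K$ is a projective resolution of the left $U$-module $A$.*

Thus $\mathrm H_*(L,N)=\operatorname{Tor}^U_*(N,A)$ is the homology of the complex with terms $N\otimes_UK_q=N\otimes\Lambda^q$. Likewise $\mathrm H^*(L,M)=\operatorname{Ext}^*_U(A,M)$ is the cohomology of the complex of forms

$$\operatorname{Alt}^p(M)=\operatorname{Hom}_A(\Lambda^p,M)=\operatorname{Hom}_U(K_p,M),\qquad d\omega=\omega\circ\partial.$$

Let $\xi\mapsto\sum\xi'\otimes\xi''$ denote the map $\Lambda^{p+q}\to\Lambda^p\otimes\Lambda^q$ given by the signed sum over $(p,q)$-shuffles. For $\omega\in\operatorname{Alt}^p(M)$, $\eta\in\operatorname{Alt}^q(M')$ and $x\in N$, the cup and cap products are

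$$(\omega\cup\eta)(\xi)=\sum\omega(\xi')\otimes\eta(\xi''),\qquad (x\otimes\xi)\cap\omega=\sum x\otimes\omega(\xi')\otimes\xi''. \tag{1.6}$$

Other conventions change these products only by signs depending on the degrees.

Write $i_\alpha$ for insertion of $\alpha$ as first argument. The Lie derivative

$$(\lambda_\alpha\omega)(\alpha_1,\dots,\alpha_p)=\alpha\,\omega(\alpha_1,\dots,\alpha_p)-\sum_j\omega(\alpha_1,\dots,[\alpha,\alpha_j],\dots,\alpha_p)$$

is a left action of the Lie algebra $L$. Our forms constitute a subcomplex of the Chevalley-Eilenberg complex of the $R$-Lie algebra $L$. They therefore satisfy the Cartan formula and the Leibniz rule, which hold over any ground ring (cf. [6]):

$$\lambda_\alpha=di_\alpha+i_\alpha d, \tag{1.7}$$

$$d(\omega\cup\eta)=d\omega\cup\eta+(-1)^p\,\omega\cup d\eta. \tag{1.8}$$

(The second follows from the first. Since $i_\alpha$ and $\lambda_\alpha$ are graded derivations of $\cup$, the difference $D$ of the two sides satisfies $i_\alpha D(\omega,\eta)=-D(i_\alpha\omega,\eta)-(-1)^pD(\omega,i_\alpha\eta)$. Hence $D=0$ by induction on $p+q$.)

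On $n$-forms, (1.7) reads $\lambda_\alpha=di_\alpha$. For $c\in C=\operatorname{Alt}^n(A)$ we have $i_{a\alpha}c=i_\alpha(ac)$, so

$$\lambda_{a\alpha}c=\lambda_\alpha(ac)=a\lambda_\alpha c+\alpha(a)c.$$

Hence $c\alpha=-\lambda_\alpha c$ satisfies (1.1), and $C$ is a right $U$-module.

## 2. Integration by parts

Since $\Lambda^n$ is finitely generated and projective, $\operatorname{Alt}^n(M)=C\otimes M$. We define the *integral* to be the canonical surjection

$$\int\colon\operatorname{Alt}^n(M)=C\otimes M\longrightarrow C\otimes_UM.$$

It is natural in $M$.

**Lemma 2.1** (Stokes formula). *The kernel of $\int$ is $d\operatorname{Alt}^{n-1}(M)$.*

*Proof.* The $A$-linear map $L\otimes C\otimes M\to\operatorname{Alt}^{n-1}(M)$ sending $\alpha\otimes c\otimes m$ to $i_\alpha(c\otimes m)$ is surjective. This is clear when $L$ is free, and it may be checked locally. Thus the exact $n$-forms are spanned by the forms

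$$di_\alpha(c\otimes m)=\lambda_\alpha(c\otimes m)=c\otimes\alpha m-c\alpha\otimes m.$$

By (1.3), these span the kernel of $\int$. ∎

Let $\tau_q\in\operatorname{Alt}^q(K_q)=\operatorname{Hom}_U(K_q,K_q)$ be the identity map, so that $\tau_q(\xi)=1\otimes\xi$. Since $d$ is composition with $\partial$,

$$d\tau_{q-1}=\partial=\partial\circ\tau_q\quad\text{in }\operatorname{Alt}^q(K_{q-1}). \tag{2.2}$$

Let $e=\sum_jc_j\otimes\xi_j\in C\otimes\Lambda^n$ correspond to the identity of $\Lambda^n$. Every $n$-form $\zeta$ then equals $\sum_jc_j\otimes\zeta(\xi_j)$.

**Theorem 2.3.** *For $p+q=n$, the natural map*

$$\Theta\colon\operatorname{Alt}^p(M)\longrightarrow C\otimes_U(M\otimes K_q),\qquad\Theta(\omega)=\int\omega\cup\tau_q,$$

*is bijective and satisfies $\Theta(d\omega)=(-1)^{p+1}\partial\,\Theta(\omega)$. When its target is identified with $(C\otimes M)\otimes_UK_q=C\otimes M\otimes\Lambda^q$ by (1.4), we have $\Theta(\omega)=e\cap\omega$.*

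*Proof.* For $q=0$, both $d\omega$ and $\partial\Theta(\omega)$ vanish. For $q>0$, Lemma 2.1, (1.8), (2.2) and the naturality of $\int$ give

$$0=\int d(\omega\cup\tau_{q-1})=\int d\omega\cup\tau_{q-1}+(-1)^p\int\omega\cup\partial\tau_q=\Theta(d\omega)+(-1)^p\partial\,\Theta(\omega).$$

Next, by (1.6),

$$\Theta(\omega)=\sum_jc_j\otimes(\omega\cup\tau_q)(\xi_j)=\sum_j\sum c_j\otimes\omega(\xi_j')\otimes\xi_j''=e\cap\omega.$$

The map $\omega\mapsto e\cap\omega$ is $A$-linear, depends only on the $A$-modules $L$ and $M$, and commutes with localization. To prove it bijective we may therefore assume that $L$ has a basis $\alpha_1,\dots,\alpha_n$. Then $e=c\otimes\alpha_1\wedge\dots\wedge\alpha_n$, where $c$ is the dual basis element of $C$, and

$$e\cap\omega=\sum_{|I|=p}\pm\,c\otimes\omega(\alpha_I)\otimes\alpha_{I^c}.$$

Here $\alpha_I$ is the exterior product of the $\alpha_i$ with $i\in I$, and $I^c$ is the complement of $I$. The values $\omega(\alpha_I)\in M$ are arbitrary and determine $\omega$, so the map is bijective. ∎

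After multiplication by $(-1)^{p(p+1)/2}$ in degree $p$, the map $\Theta$ is thus an isomorphism of complexes.

**Example 2.4.** Let $A$ and $L$ be the smooth functions and the smooth vector fields on a closed, connected, oriented manifold. By Lemma 2.1, $C\otimes_UA$ is the top de Rham cohomology. This is a copy of $\mathbb R$, and for $M=A$ the map $\int$ is the ordinary integral.

## 3. Duality

**Theorem 3.1.** *We have $\mathrm H^k(L,U)=0$ for $k\neq n$, and the map $\operatorname{Alt}^n(A)\to\operatorname{Alt}^n(U)$ coming from $A\to U$ induces an isomorphism $C\cong \mathrm H^n(L,U)$ of right $U$-modules. For all $M$, $N$ and $k$ there are natural isomorphisms*

$$\operatorname{Ext}^k_U(A,M)\cong\operatorname{Tor}^U_{n-k}(C,M),\qquad\operatorname{Tor}^U_k(N,A)\cong\operatorname{Ext}_U^{n-k}(C,N),$$

*the last Ext being taken in right $U$-modules.*

*Proof.* Let $K^*=\operatorname{Hom}_U(K,U)=\operatorname{Alt}(U)$. By Lemma 2.1, the integral induces an isomorphism $\mathrm H^n(L,U)\to C\otimes_UU=C$. It is right $U$-linear by naturality. Since $\int c\otimes1=c$, its inverse is the map in the statement.

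By Theorem 2.3 and the last expression in (1.4), the complex $K^*$ is isomorphic to $(C\otimes K)\otimes_UU=C\otimes K$, with degree $p$ corresponding to degree $n-p$. As $C$ is flat over $A$, Theorem 1.5 shows that $C\otimes K$ is exact in positive degrees. Hence $\mathrm H^k(L,U)=0$ for $k\ne n$.

It follows that

$$0\to K_0^*\to\dots\to K_n^*\xrightarrow{\ \int\ }C\to0$$

is a projective resolution of the right module $C$. Since each $K_p$ is finitely generated and projective, there are canonical isomorphisms of complexes

$$\operatorname{Hom}_U(K,M)\cong K^*\otimes_UM,\qquad N\otimes_UK\cong\operatorname{Hom}_U(K^*,N). \tag{3.1.1}$$

Taking homology completes the proof. ∎

**Remark 3.2.** Section 2 does not use the exactness of $K$. That property enters only when the standard complexes are identified with Ext and Tor, and in the exactness of $C\otimes K$. Rinehart's proof of it rests on his Poincaré-Birkhoff-Witt theorem, which we need nowhere else. No second filtration argument is required for the dual complex.

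## 4. Multiplicative structures

Taking $N=C$ and $k=n$ in Theorem 3.1 gives $\mathrm H_n(L,C)\cong\operatorname{Hom}_U(C,C)$. As in [8], the *fundamental class* is the class corresponding to the identity of $C$.

**Theorem 4.1.** *The element $e$ is a cycle representing the fundamental class. For all $M$, $N$ and $k$, it induces natural isomorphisms*

$$e\cap\cdot\;\colon \mathrm H^k(L,M)\longrightarrow \mathrm H_{n-k}(L,C\otimes M), \tag{4.1.1}$$

$$e\cap\cdot\;\colon \mathrm H^{n-k}(L,\operatorname{Hom}_A(C,N))\longrightarrow \mathrm H_k(L,N). \tag{4.1.2}$$

*Proof.* We have $e=\Theta(1)$, where $1\in\operatorname{Alt}^0(A)$ is closed, so $e$ is a cycle. The second isomorphism in (3.1.1) sends $e$ to the map

$$K_n^*\to C,\qquad\zeta\mapsto\sum_jc_j\,\zeta(\xi_j)=\int\zeta.$$

This is the augmentation, which represents the identity of $C$.

Theorem 2.3 now gives (4.1.1). For (4.1.2), take $M=\operatorname{Hom}_A(C,N)$. Evaluation $C\otimes M\to N$ is $U$-linear by (1.2), and it is bijective because $C$ is projective of rank one over $A$. ∎

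**Remark 4.2.** The general theory of the cap product was not presupposed; for the algebras considered here it follows from Theorem 2.3. Coassociativity of the shuffle map gives

$$(e\cap\eta)\cap\omega=e\cap(\eta\cup\omega).$$

Every right module has the form $C\otimes M'$, and every chain $z$ with coefficients in it has the form $e\cap\eta$. For a $p$-form $\omega$, the Leibniz rule (1.8) therefore becomes

$$\partial(z\cap\omega)=(-1)^p(\partial z\cap\omega-z\cap d\omega).$$

Thus the cap product passes to homology for arbitrary coefficients, and duality carries cup products to cap products already on chains.

## References

[1] S. Chemla, *Poincaré duality for k-A Lie superalgebras*, Bull. Soc. Math. France **122** (1994), 371–397.

[2] G. de Rham, *Variétés différentiables*, Hermann, Paris, 1955.

[3] S. Evens, J.-H. Lu, and A. Weinstein, *Transverse measures, the modular class and a cohomology pairing for Lie algebroids*, Quart. J. Math. Oxford (2) **50** (1999), 417–436.

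[4] P. Görlach and C. Sevenheck, *Duality theory of tautological systems*, arXiv:2510.01980.

[5] M. Hazewinkel, *A duality theorem for the cohomology of Lie algebras*, Math. USSR Sb. **12** (1970), 638–644.

[6] G. Hochschild and J.-P. Serre, *Cohomology of Lie algebras*, Ann. of Math. **57** (1953), 591–603.

[7] R. Hotta, K. Takeuchi, and T. Tanisaki, *D-modules, perverse sheaves, and representation theory*, Progr. Math. 236, Birkhäuser, Boston, 2008.

[8] J. Huebschmann, *Duality for Lie-Rinehart algebras and the modular class*, J. reine angew. Math. **510** (1999), 103–159; arXiv:dg-ga/9702008.

[9] J.-L. Koszul, *Homologie et cohomologie des algèbres de Lie*, Bull. Soc. Math. France **78** (1950), 65–127.

[10] N. Kowalzig and U. Krähmer, *Duality and products in algebraic (co)homology theories*, J. Algebra **323** (2010), 2063–2081.

[11] J. Luo, S.-Q. Wang, and Q.-S. Wu, *Poincaré duality for smooth Poisson algebras and BV structure on Poisson cohomology*, arXiv:2302.08316.

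[12] L. Positselski, *Relative nonhomogeneous Koszul duality*, arXiv:1911.07402.

[13] G. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. **108** (1963), 195–222.

[14] P. Xu, *Gerstenhaber algebras and BV-algebras in Poisson geometry*, Comm. Math. Phys. **200** (1999), 545–560.
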